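\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\eps}{\varepsilon}

\title[Qin's conjecture via the Macdonald identity]
{Qin's quasimodularity conjecture\\via the Macdonald identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

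\begin{document}

\begin{abstract}
Qin's conjecture states that the reduced tautological series on the Hilbert
schemes of points of a surface with numerically trivial canonical class are
quasimodular forms of bounded weight. We give a short proof, which includes
the weight bound and allows arbitrary cohomology insertions. Localization
turns the problem into one about hook-weighted sums over partitions. For
infinitely many values of the equivariant parameter only \(t\)-cores
contribute, and the sums are then derivatives at the origin of the product
\(\prod_{i>j}\theta(z_i-z_j)\). Quasimodularity and the weight are read off
from the Taylor series of \(\theta\). The proof uses no vertex operators and
no earlier quasimodularity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix a smooth projective surface $X$ over $\C$. Its Hilbert scheme of $n$
points $X^{[n]}$ carries, for each line bundle $L$ on $X$, a tautological
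bundle $L^{[n]}$ with fiber $H^0(\xi,L|_\xi)$ at $\xi$.
Okounkov~\cite{Oko14} proposed the study of the series
\[
\bigl\langle\ch_{k_1}^{L_1}\cdots\ch_{k_N}^{L_N}\bigr\rangle
=\sum_{n\geq0}q^n\int_{X^{[n]}}
\prod_{i=1}^N\ch_{k_i}\bigl(L_i^{[n]}\bigr)\,c(T_{X^{[n]}}),
\qquad k_i\geq0.
\]
For $N=0$ this is $(q;q)_\infty^{-\chi(X)}=\prod_{m\geq1}(1-q^m)^{-\chi(X)}$
by G\"ottsche's formula~\cite{Got90}. Dividing by this product gives the
\emph{reduced} series, which is marked with a prime.

Let $\QM=\Q[E_2,E_4,E_6]$ be the graded ring of quasimodular forms, and let
$\Fil_{\leq W}\QM$ be the sum of its pieces $\QM_w$ of weight $w\leq W$.
Recall that for every even $k\geq2$ the Eisenstein series
$E_k=1-\frac{2k}{B_k}\sum_{m,n\geq1}m^{k-1}q^{mn}$ lies in $\QM_k$. Qin
predicted the following; see~\cite{AQ24,Alh25}.

\begin{conjecture}\label{conj:qin}
If $K_X$ is numerically trivial, then
\[
\bigl\langle\ch_{k_1}^{L_1}\cdots\ch_{k_N}^{L_N}\bigr\rangle'
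\in\Fil_{\leq\sum_i(k_i+2)}\QM.
\]
\end{conjecture}

Our purpose is to give a simpler proof of the following theorem of Alekseev,
Chakravarty, Choi and Xu~\cite{ACCX26}.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:qin} is true.
\end{theorem}

Special cases were obtained in~\cite{QY18,AQ24,Alh25}, and we know of three
complete proofs in the literature. The proof in~\cite{ACCX26} writes the
series as a trace on Fock space, using the Ext operator of Carlsson and
Okounkov~\cite{CO12} and the formula of Li, Qin and Wang~\cite{LQW02} for
Chern character operators. It expands the trace by Wick's theorem and applies
the constant-term theorem of Goujard and M\"oller~\cite{GM20}. Hong-Minh and
Mozgovoy~\cite{HM26} independently gave a proof of the same kind. Wang and
Zhou~\cite{WZ26} proved a version that also allows Chern characters of the
tangent bundle, which we do not consider. They pass to $\C^2$ through an
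equivariant universality theorem, and their study of quasimodularity draws on
the Bloch--Okounkov theorem~\cite{BO00} and extends a result of Chen,
M\"oller and Zagier~\cite{CMZ18}. For $\C^2$ with opposite torus weights,
quasimodularity had been proved by Carlsson~\cite{Car12} with vertex
operators. For surfaces with arbitrary canonical class, see~\cite{Moz26}.

Our proof also passes through $\C^2$. With torus weights $(-1/t,1/t)$, the
fixed point indexed by a partition $\lambda$ is counted with the factor
$\prod_{\square\in\lambda}(1-t^2/h(\square)^2)$, where $h$ is the hook length.
Let $t$ be an odd integer. The partitions for which this factor is nonzero are
then indexed by the points $v\in\Z^t$ of a shifted lattice. The factor becomes
the Vandermonde determinant of $v$, up to a constant, and $\ch_k$ becomes a
symmetric polynomial in $v$ of degree at most $k+2$. By the Macdonald
identity, inserting a homogeneous symmetric polynomial of degree $d$ amounts
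to differentiating $\prod_{i>j}\theta(z_i-z_j)$ an additional $d$ times at
$z=0$, and this produces a quasimodular form of weight $d$. The $q$-coefficients of the connected
series are polynomials in $1/t$, so odd integers $t$ suffice.

Most of these ingredients are borrowed. The combination of $t$-cores, the
Macdonald identity~\cite{Mac72} and interpolation in $t$ is
Han's proof~\cite{Han10} of the Nekrasov--Okounkov formula~\cite{NO06}, which
evaluates the sum without insertions; see also~\cite{DH11}. The reduction to
toric surfaces is the method of Ellingsrud, G\"ottsche and Lehn~\cite{EGL01},
and reduction to $\C^2$ was applied to Qin's conjecture in~\cite{WZ26}. What
we add is the observation that Han's argument admits insertions and then gives
quasimodularity, with the correct weight, in one step. This step replaces the
operator calculus and the theorems on constant terms and $q$-brackets cited
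above. We also avoid equivariant universality, by inserting the class of a
fixed point. The two identities needed from~\cite{Han10,Mac72} are proved
below. Apart from Riemann--Roch and G\"ottsche's formula, the geometric inputs
are the localization formula and the recursion of~\cite{EGL01}.

The argument gives the more general statement \cite[Theorem~1.3]{ACCX26} as
well. Let $\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme and
$p_1,p_2$ the two projections. For $\alpha\in H^*(X,\Q)$ and $k\geq0$, put
\begin{equation}\label{eq:G}
G_k(\alpha,n)=p_{1*}\Bigl(
\bigl[\ch(\mathcal O_{\mathcal Z_n})\,p_2^*\td(X)\bigr]_{k+2}\;p_2^*\alpha
\Bigr),
\end{equation}
where $[\,\cdot\,]_{k+2}$ is the component in $H^{2k+4}$.

\begin{theorem}\label{thm:general}
If $K_X$ is numerically trivial, then for all
$\alpha_1,\ldots,\alpha_N\in H^*(X,\Q)$ and $k_1,\ldots,k_N\geq0$,
\begin{equation}\label{eq:general}
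(q;q)_\infty^{\chi(X)}\sum_{n\geq0}q^n\int_{X^{[n]}}
\prod_{i=1}^NG_{k_i}(\alpha_i,n)\,c(T_{X^{[n]}})
\in\Fil_{\leq\sum_i(k_i+2)}\QM.
\end{equation}
\end{theorem}

Section~\ref{sec:partitions} treats the sums over partitions, and
Section~\ref{sec:plane} expresses the series of any surface in terms of those
of $\C^2$. Section~\ref{sec:proof} deduces Theorems~\ref{thm:general}
and~\ref{thm:main}. Section~\ref{sec:examples} works out two examples and is
not needed for the proofs.

\section{Hook-weighted averages and the theta function}\label{sec:partitions}

In this section we prove quasimodularity for certain averages over partitions;
the result is Proposition~\ref{prop:average}. No geometry is involved.

The box $\square$ in row $i$ and column $j$ of a partition $\lambda$ has
content $c(\square)=j-i$ and hook length $h(\square)$. Fix an odd integer
$t=2s+1\geq3$, and put
\[
C_k(\lambda)=\sum_{\square\in\lambda}\frac{c(\square)^k}{k!},
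\qquad
\mu_t(\lambda)=\prod_{\square\in\lambda}\Bigl(1-\frac{t^2}{h(\square)^2}\Bigr),
\qquad
\langle f\rangle_t=
\frac{\sum_\lambda f(\lambda)\mu_t(\lambda)q^{|\lambda|}}
     {\sum_\lambda\mu_t(\lambda)q^{|\lambda|}}.
\]
Only the \emph{$t$-cores}, that is, the partitions with no hook of length $t$,
contribute to these sums.

\subsection{Cores as lattice points}

Index coordinates by $I=\{-s,\ldots,s\}$, which we also identify with $\Z/t$.
Let $\rho=(i)_{i\in I}$, and set
\begin{gather*}
\Lambda=\Bigl\{v\in\Z^I:\ v_i\equiv i\ (\mathrm{mod}\ t),\ \sum_iv_i=0\Bigr\},\\
V(v)=\prod_{i>j}(v_i-v_j),
\qquad
\nu(v)=\frac{v\cdot v-\rho\cdot\rho}{2t}.
\end{gather*}
The bijection in the next lemma is that of Garvan, Kim and
Stanton~\cite{GKS90}, and \eqref{eq:hooks} is \cite[Theorem~1.1]{Han10}.

\begin{lemma}\label{lem:cores}
There is a bijection $\lambda\mapsto v$ from the $t$-cores to $\Lambda$ such
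that
\begin{align}
\sum_{k\geq0}C_k(\lambda)z^k
&=\frac{\sum_{i\in I}(e^{v_iz}-e^{\rho_iz})}{4\sinh(z/2)\sinh(tz/2)},
\label{eq:contents}\\
\mu_t(\lambda)&=V(v)/V(\rho).
\label{eq:hooks}
\end{align}
In particular, $|\lambda|=\nu(v)$, and $C_k(\lambda)$ is a symmetric
polynomial in $v$ of degree at most $k+2$ with rational coefficients.
\end{lemma}

\begin{proof}
We use the standard encoding of a partition by the set
$S_\lambda=\{\lambda_r-r+\frac12:r\geq1\}$; see \cite[Section~2.7]{JK81}. The
sets that occur are those obtained from the negative half-integers by
exchanging finitely many of them for equally many positive ones. The boxes of
$\lambda$ correspond to the pairs of half-integers $b>b'$ with
$b\in S_\lambda$ and $b'\notin S_\lambda$, and the hook length is $b-b'$.

Thus $\lambda$ is a $t$-core exactly when $S_\lambda-t\subset S_\lambda$, that
is, when
\[
S_\lambda=\{v_i-\tfrac t2-mt:\ i\in I,\ m\geq0\}
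\]
for some integers $v_i\equiv i\pmod t$. The empty partition has $v=\rho$, and
the condition ``equally many'' says that $\sum_i(v_i-\rho_i)/t=0$. This gives
the bijection.

For $z>0$, telescoping along each row of $\lambda$ gives
\[
2\sinh(z/2)\sum_{\square\in\lambda}e^{c(\square)z}
=\sum_{b\in S_\lambda}e^{bz}-\sum_{b\in S_\varnothing}e^{bz}
=\frac{\sum_i(e^{v_iz}-e^{\rho_iz})}{2\sinh(tz/2)}.
\]
This is \eqref{eq:contents}. The last sentence of the lemma follows because
the denominator in \eqref{eq:contents} is $tz^2+O(z^4)$.

The complement of $S_\lambda$ is $\{v_j+\frac t2+m't:j\in I,\ m'\geq0\}$. The
hook lengths are therefore the positive numbers among
$v_i-v_j-(m+m'+1)t$ with $m,m'\geq0$, and
\[
\mu_t(\lambda)=\prod_{i>j}\phi(v_i-v_j),
\qquad
\phi(d)=\prod_{1\leq k<|d|/t}\Bigl(1-\frac{t^2}{(|d|-kt)^2}\Bigr)^{k}.
\]
We claim that
\begin{equation}\label{eq:phi}
\phi(r+nt)=\frac{r+nt}{r}\Bigl(\frac{r-t}{r}\Bigr)^n
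\qquad(0<r<t,\ n\in\Z).
\end{equation}
For $n\geq0$, put $d_k=r+(n-k)t$. The left side is then
$\prod_{k=1}^n(d_{k-1}d_{k+1}/d_k^2)^k=d_0\,d_{n+1}^{\,n}/d_n^{\,n+1}$, as
claimed. The case $n<0$ follows because both sides of \eqref{eq:phi} are
invariant under $(r,n)\mapsto(t-r,-n-1)$.

Each unordered pair in $\Z/t$ is uniquely of the form $\{j+r,j\}$ with
$1\leq r\leq s$. Write $v_{j+r}-v_j=r+n_{j,r}t$. Summing over $j$ gives
$\sum_jn_{j,r}=-r$, which does not depend on $v$. By \eqref{eq:phi},
$\mu_t(\lambda)$ is therefore a constant multiple of $V(v)$. The empty
partition shows that the constant is $1/V(\rho)$.
\end{proof}

\subsection{The Macdonald identity}

For $0<q<1$, let
\[
\theta(z)=(e^{z/2}-e^{-z/2})
\prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}.
\]
This is an odd entire function. Its zeros are simple and form the lattice
$\Gamma=2\pi\sqrt{-1}\,\Z+(\log q)\Z$, and
\[
\theta(z+2\pi\sqrt{-1})=-\theta(z),
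\qquad
\theta(z+\log q)=-q^{-1/2}e^{-z}\theta(z).
\]
Expanding the logarithm of each factor near $z=0$ gives the classical formula
\begin{equation}\label{eq:theta-Taylor}
\theta(z)=z\exp\Bigl(\sum_{k\geq2\text{ even}}\frac{B_k}{k\cdot k!}E_kz^k\Bigr).
\end{equation}

Let $M$ be the set of $v\in\Z^I$ whose coordinates have sum zero and are
distinct modulo $t$. These are the rearrangements of the elements of
$\Lambda$. For $v\in M$, let $\sgn(v)$ be the sign of the permutation
$i\mapsto v_i$ of $\Z/t$. Define two entire functions of $z\in\C^I$ by
\[
A(z)=\sum_{v\in M}\sgn(v)\,q^{\nu(v)}e^{v\cdot z},
\qquad
\Theta(z)=\prod_{i>j}\theta(z_i-z_j).
\]
We need the Macdonald identity of type $A_{t-1}$~\cite{Mac72} only up to a
scalar. In this form it has a well-known proof by Liouville's theorem;
compare~\cite{RS06}.

\begin{lemma}\label{lem:macdonald}
The quotient $A/\Theta$ does not depend on $z$.
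\end{lemma}

\begin{proof}
Fix $i\in I$, and let $\beta=te_i-(1,\ldots,1)$, where $e_i$ is the $i$-th
basis vector. As $t-1$ is even, $A$ and $\Theta$ are both invariant under
$z_i\mapsto z_i+2\pi\sqrt{-1}$. The shift $z_i\mapsto z_i+\log q$ multiplies
$\Theta$ by $q^{-s}e^{-\beta\cdot z}$. It multiplies $A$ by the same factor.
Indeed, $v\mapsto v+\beta$ permutes $M$, it preserves $\sgn$ because a
$t$-cycle is even, and $\nu(v+\beta)=\nu(v)+v_i+s$.

The function $A$ is antisymmetric, so it vanishes where $z_i=z_j$, and hence
wherever $z_i-z_j\in\Gamma$. These hyperplanes, each with multiplicity one,
form the zero divisor of $\Theta$. Thus $A/\Theta$ is entire and
$\Gamma$-periodic in each variable, so it is constant.
\end{proof}

\subsection{Quasimodularity of the averages}

By Lemma~\ref{lem:cores}, a polynomial in $v$ is a function on $t$-cores, so
its average $\langle\,\cdot\,\rangle_t$ is defined.

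\begin{proposition}\label{prop:average}
If $f\in\Q[v_i:i\in I]$ is symmetric and homogeneous of degree $d$, then
$\langle f\rangle_t\in\QM_d$. Consequently,
\[
\langle C_{k_1}\cdots C_{k_N}\rangle_t\in\Fil_{\leq\sum_i(k_i+2)}\QM.
\]
\end{proposition}

\begin{proof}
Write $\partial=(\partial/\partial z_i)_{i\in I}$. Since $fV$ is
antisymmetric,
\[
\bigl((fV)(\partial)A\bigr)(0)=t!\sum_{v\in\Lambda}f(v)V(v)q^{\nu(v)}.
\]
Divide this by the same identity for $f=1$, whose right side is nonzero for
small $q$. Lemmas~\ref{lem:cores} and~\ref{lem:macdonald} give
\begin{equation}\label{eq:key}
\langle f\rangle_t
=\frac{\bigl((fV)(\partial)\Theta\bigr)(0)}{\bigl(V(\partial)\Theta\bigr)(0)}.
\end{equation}
By \eqref{eq:theta-Taylor}, $\Theta(z)=V(z)\sum_{m\geq0}H_m(z)$, where $H_0=1$
and $H_m$ is a homogeneous polynomial of degree $m$ with coefficients in
$\QM_m$. The numerator of \eqref{eq:key} is therefore
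$(fV)(\partial)(VH_d)\in\QM_d$. The denominator is the positive integer
$V(\partial)V$. This proves the first assertion, and the second follows from
the last sentence of Lemma~\ref{lem:cores}.
\end{proof}

\section{Reduction to the affine plane}\label{sec:plane}

We now show that the series of $X$ are determined by those of $\C^2$; the
result is Proposition~\ref{prop:local}. In this section $K_X$ is arbitrary and,
as in~\cite{EGL01}, $X$ may be disconnected. We write $c_i=c_i(T_X)$.

Fix $k_1,\ldots,k_N\geq0$ and homogeneous classes $\alpha_1,\ldots,\alpha_N$.
Let $R$ be the supercommutative $\Q$-algebra on generators $u_1,\ldots,u_N$,
where $u_i$ has the parity of $\alpha_i$, subject to $u_i^2=0$. The elements
$a_i=u_i\alpha_i$ of $R\otimes H^*(X,\Q)$ are even, so no signs arise in
computing with them. For $J\subset\{1,\ldots,N\}$, let $u_J$, $\alpha_J$ and
$a_J$ denote the products over $i\in J$ in increasing order. Extend $G_k$ and
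integration $R$-linearly, and put
\[
F_X(u)=\sum_{n\geq0}q^n\int_{X^{[n]}}
\exp\Bigl(\sum_{i=1}^NG_{k_i}(a_i,n)\Bigr)c(T_{X^{[n]}})\in1+qR[[q]].
\]
Up to sign, the series \eqref{eq:general} is the coefficient of
$u_1\cdots u_N$ in $F_X(u)/F_X(0)$.

\subsection{Universality}

Call a class on $X^{[n]}\times X^m$ \emph{universal} if it is given by a
rational polynomial, independent of $X$, in the Chern classes of the pullbacks
of $T_{X^{[n]}}$, $\mathcal O_{\mathcal Z_n}$, $T_X$ and $\mathcal O_\Delta$
along the various projections. Here $\Delta\subset X\times X$ is the diagonal.
Let $X^{[n,n+1]}$ be the variety of pairs $\xi\subset\xi'$ of lengths $n$ and
$n+1$. Consider the maps
\[
X^{[n+1]}\times X^m\xleftarrow{\ \Psi\ }X^{[n,n+1]}\times X^m
\xrightarrow{\ \Phi\ }X^{[n]}\times X\times X^m.
\]
Both are the identity on $X^m$. The map $\Psi$ records $\xi'$, and $\Phi$
records $\xi$ and the point where $\xi$ and $\xi'$ differ. We quote the
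following from \cite[Proposition~3.1 and its proof]{EGL01}.

\begin{theorem}\label{thm:EGL}
The map $\Psi$ is generically finite of degree $n+1$, and $\Phi_*\Psi^*$ takes
universal classes to universal classes.
\end{theorem}

The next lemma is the argument of \cite[Theorems~4.1 and~4.2]{EGL01} with
cohomology classes inserted; compare \cite[Section~3]{Mor20}.

\begin{lemma}\label{lem:universal}
There are $\Q[[q]]$-linear combinations $Q_J$ of $1,c_1,c_1^2,c_2$, with
coefficients independent of $X$ and of the $\alpha_i$, such that
\[
\log F_X(u)=\sum_J\int_Xa_JQ_J.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the term of $F_X(u)$ containing $q^nu_J$ is the integral over
$X^{[n]}\times X^J$ of a universal class times
$\gamma=\prod_{i\in J}\mathrm{pr}_i^*a_i$. Apply Theorem~\ref{thm:EGL} and the
projection formula $n$ times. The result is the integral over $X^n\times X^J$
of a universal class times $\gamma$.

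Since $\ch(\mathcal O_\Delta)=[\Delta]\,\mathrm{pr}_1^*\td(X)^{-1}$, this
universal class is a polynomial in the classes of diagonals and the Chern
classes of the factors. For each monomial, regard its diagonals as the edges
of a graph on the set of factors. The edges of a spanning forest identify the
factors within each connected component, and every other edge then restricts
to $c_2$. So the integral is a product of quantities
\[
y_{J',e}=\int_Xa_{J'}\,e,\qquad e\in\{1,c_1,c_1^2,c_2\}.
\]
It follows that the coefficient of $q^n$ in $\log F_X(u)$ is $\Pi_n(y)$, for a
rational polynomial $\Pi_n$ independent of $X$ and of the $\alpha_i$.

On $(X\sqcup X')^{[n]}=\coprod_mX^{[m]}\times X'^{[n-m]}$ the classes $G_k$
are additive and the total Chern class is multiplicative, so
$F_{X\sqcup X'}=F_XF_{X'}$. Taking $r$ disjoint copies of $(X,\alpha_1,\ldots,\alpha_N)$
gives $\Pi_n(ry)=r\Pi_n(y)$ for all $r\geq1$. Hence $\Pi_n(y)$ equals the
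value at $y$ of the linear part of $\Pi_n$.
\end{proof}

\subsection{Localization}

Let $(\C^*)^2$ act on $\C^2$ with tangent weights $w_1,w_2$ at the origin. We
recall the fixed-point data; see \cite[Chapter~5]{Nak99}. The fixed subschemes
are the monomial ones, indexed by partitions $\lambda$. A box $(i,j)$ with arm
length $a$ and leg length $l$ contributes the weight $(1-j)w_1+(1-i)w_2$ to the
coordinate ring of the subscheme. It contributes the two weights
\[
(a+1)w_1-lw_2,\qquad -aw_1+(l+1)w_2
\]
to the multiset $T_\lambda$ of tangent weights of the Hilbert scheme. Taking
all $u_i$ even, put
\begin{align*}
g_k(\lambda;w)&=\frac1{k!}\sum_{(i,j)\in\lambda}
\bigl((1-j)w_1+(1-i)w_2\bigr)^k,\\
F(w;u)&=\sum_\lambda q^{|\lambda|}
\exp\Bigl(\sum_{i=1}^Nu_i\,g_{k_i}(\lambda;w)\Bigr)
\prod_{\omega\in T_\lambda}\frac{1+\omega}{\omega}.
\end{align*}
Define the \emph{connected series} $P_J\in\Q(w_1,w_2)[[q]]$ by
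\begin{equation}\label{eq:P}
\log\frac{F(w;u)}{F(w;0)}
=\frac1{w_1w_2}\sum_{J\neq\varnothing}u_JP_J(w_1,w_2).
\end{equation}
Transposing partitions shows that $P_J$ is symmetric in $w_1,w_2$. Regularity
statements like the first one below are familiar from instanton
counting~\cite{NY05}; see also \cite[Section~2]{Oko14}.

\begin{proposition}\label{prop:local}
The $q$-coefficients of $P_J$ are polynomials in $w_1,w_2$. If $P_J(T_X)$
denotes the value of $P_J$ at the Chern roots of $T_X$, then
\begin{equation}\label{eq:local}
\log\frac{F_X(u)}{F_X(0)}=\sum_{J\neq\varnothing}\int_Xa_J\,P_J(T_X).
\end{equation}
\end{proposition}

\begin{proof}
First let $X$ be toric, let the $\alpha_i$ be equivariant classes, and define
$F_X(u)$ in equivariant cohomology. Write $w(p)$ for the tangent weights at a
fixed point $p\in X$. A fixed subscheme $\xi$ is given by a partition
$\lambda_p$ at each $p$. The sheaf $\mathcal O_\xi$ is filtered by twists of
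the sheaves $\mathcal O_p$ by characters, one for each box, and
$\ch(\mathcal O_p)\td(X)=[p]$. Hence $G_k(\alpha,n)$ restricts at $\xi$ to
$\sum_p\alpha|_p\,g_k(\lambda_p;w(p))$. The localization formula on $X^{[n]}$
now gives
\[
F_X(u)=\prod_pF\bigl(w(p);u_1\alpha_1|_p,\ldots,u_N\alpha_N|_p\bigr).
\]
Thus, for $J\neq\varnothing$, the coefficient of $u_J$ in $\log F_X(u)$ is
\begin{equation}\label{eq:toric}
\sum_p\frac{\alpha_J|_p\,P_J(w(p))}{w_1(p)w_2(p)}.
\end{equation}
Because each $X^{[n]}$ is compact, the $q$-coefficients of \eqref{eq:toric}
are polynomials in the equivariant parameters. Take $X=\PP^2$, let one
$\alpha_i$ with $i\in J$ be the class of the origin of $\C^2\subset\PP^2$, and
let the others be $1$. Then \eqref{eq:toric} equals $P_J(w_1,w_2)$, which
proves the first assertion.

For any toric $X$, localization on $X$ now identifies \eqref{eq:toric} with
$\int_X\alpha_JP_J(T_X)$. Setting the equivariant parameters to zero and
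comparing with Lemma~\ref{lem:universal} gives
$\int_X\alpha_JQ_J=\int_X\alpha_JP_J(T_X)$. Take for $\alpha_J$ a point and a
line in $\PP^2$. Then take $\alpha_J=1$ on $\PP^2$ and on $\PP^1\times\PP^1$,
whose Chern numbers $(c_1^2,c_2)=(9,3)$ and $(8,4)$ are linearly independent.
These four cases show that $1,c_1,c_1^2,c_2$ have the same coefficients in
$Q_J$ as in $P_J$, where $c_1=w_1+w_2$ and $c_2=w_1w_2$.
Lemma~\ref{lem:universal} therefore gives \eqref{eq:local} for every $X$.
\end{proof}

\section{Proof of Qin's conjecture}\label{sec:proof}

It remains to combine Propositions~\ref{prop:average} and~\ref{prop:local}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By multilinearity we may take the $\alpha_i$ homogeneous. Put
\[
\mathcal F_J=\Fil_{\leq\sum_{i\in J}(k_i+2)}\QM,
\qquad
\mathcal F=\bigoplus_Ju_J\mathcal F_J.
\]
For any parities of the $u_i$, the space $\mathcal F$ is a subalgebra of
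$R[[q]]$. It therefore contains $\exp x$ and $\log(1+x)$ for each of its
nilpotent elements $x$.

Let $t\geq3$ be odd and let $w=(-1/t,1/t)$. A box then has tangent weights
$\pm h(\square)/t$, and $g_k(\lambda;w)=t^{-k}C_k(\lambda)$. Hence
\begin{equation}\label{eq:specialize}
\frac{F(w;u)}{F(w;0)}
=\sum_Ju_J\Bigl\langle\prod_{i\in J}t^{-k_i}C_{k_i}\Bigr\rangle_t.
\end{equation}
By Proposition~\ref{prop:average} this lies in $\mathcal F$, and so does its
logarithm. By \eqref{eq:P}, $P_J(-1/t,1/t)\in\mathcal F_J$.

Proposition~\ref{prop:local} gives $P_J(-\eps,\eps)\in\Q[\eps][[q]]$. Let
$P_{J,m}\in\Q[[q]]$ be its coefficient of $\eps^m$. Suppose that a linear form
$\ell$ on $\Q[[q]]$ involves only finitely many $q$-coefficients and vanishes
on $\mathcal F_J$. Then $\ell(P_J(-\eps,\eps))$ is a polynomial in $\eps$ with
infinitely many zeros, so $\ell(P_{J,m})=0$ for all $m$. Being
finite-dimensional, $\mathcal F_J$ is the common kernel of these forms. Thus
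every $P_{J,m}$ lies in $\mathcal F_J$.

A numerically trivial divisor is zero in rational cohomology, so
$c_1(T_X)=0$. At $w=(-\eps,\eps)$ we have $w_1+w_2=0$ and $w_1w_2=-\eps^2$.
Therefore
\begin{equation}\label{eq:two-coefficients}
P_J(T_X)=P_{J,0}-P_{J,2}\,c_2(T_X).
\end{equation}
The right side of \eqref{eq:local} thus lies in $\mathcal F$, and so does its
exponential $F_X(u)/F_X(0)$. Taking the coefficient of $u_1\cdots u_N$ proves
\eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Grothendieck--Riemann--Roch, applied to
$L^{[n]}=p_{1*}(\mathcal O_{\mathcal Z_n}\otimes p_2^*L)$, gives
\begin{equation}\label{eq:GRR}
\ch_k(L^{[n]})=\sum_{j=0}^{k}G_{k-j}\bigl(\ch_j(L),n\bigr).
\end{equation}
No terms with $j>k$ occur, because $\mathcal Z_n$ has codimension two. Hence
$\langle\ch_{k_1}^{L_1}\cdots\ch_{k_N}^{L_N}\rangle'$ is a finite sum of
series \eqref{eq:general} with indices $k_i'\leq k_i$. Each of them lies in
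$\Fil_{\leq\sum_i(k_i+2)}\QM$ by Theorem~\ref{thm:general}.
\end{proof}

\section{Examples: two low-degree series}\label{sec:examples}

Proposition~\ref{prop:average} produces forms of pure weight, so in low degree
a few partitions determine the answer. We illustrate this by recovering two
formulas of \cite[Section~7]{ACCX26}. Assume that $K_X$ is numerically
trivial, and put $\eps=1/t$.

\subsection{The rank series}

We have $|\lambda|+(t^2-1)/24=v\cdot v/(2t)$. Its average lies in
$\QM_2=\Q E_2$, and the empty partition gives the constant term. Thus
$\langle C_0\rangle_t=(1-t^2)(1-E_2)/24$. For $N=1$ and $k_1=0$, equations
\eqref{eq:P} and \eqref{eq:specialize} give
\begin{equation}\label{eq:rank}
P_{\{1\}}(-\eps,\eps)=(1-\eps^2)\frac{1-E_2}{24}.
\end{equation}
By \eqref{eq:two-coefficients}, $\langle\ch_0^L\rangle'=\chi(X)(1-E_2)/24$.

\subsection{The two-point series}

By \eqref{eq:GRR}, $\ch_1(L^{[n]})=G_1(1,n)+G_0(c_1(L),n)$. A term of
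\eqref{eq:local} with $\alpha_J\in H^2(X,\Q)$ vanishes by
\eqref{eq:two-coefficients}. So only $(k_1,k_2)=(0,0)$ and $(1,1)$ contribute
to $\langle\ch_1^{L_1}\ch_1^{L_2}\rangle'$.

In the first case, $P_{\{1,2\}}$ is obtained from \eqref{eq:rank} by applying
$q\,\mathrm d/\mathrm dq$. In the second, \eqref{eq:contents} gives
$C_1=\sum_iv_i^3/(6t)$, so $\langle C_1\rangle_t=0$ and
$\langle C_1^2\rangle_t\in\QM_6$. The partitions of size at most two give
\[
\langle C_1^2\rangle_t=2(1-t^2)(1-t^2/4)\,q^2+O(q^3).
\]
The elements of $\QM_6$ divisible by $q^2$ are the multiples of
\[
Y=\frac{5E_2^3-3E_2E_4-2E_6}{51840}=q^2+8q^3+\cdots.
\]
Hence $P_{\{1,2\}}(-\eps,\eps)=-\frac12(1-\eps^2)(1-4\eps^2)Y$. Adding the two
contributions, we obtain
\[
\bigl\langle\ch_1^{L_1}\ch_1^{L_2}\bigr\rangle'
=(L_1\cdot L_2)\,\frac{E_4-E_2^2}{288}
-\chi(X)\,\frac{5E_2^3-3E_2E_4-2E_6}{20736}.
\]
This is the formula of~\cite{ACCX26}, rewritten in Eisenstein series.

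\end{document}
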